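\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\title{The exceptional approximations to the lemniscate period\\[3pt]
\large A mean-square bound from interlacing weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $p_n/q_n$ be the convergents of $\Omega=2\int_0^1(1-t^4)^{-1/2}\,dt$, and put
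$\delta_n=\log q_{n+1}/\log q_n-1$. G.~V.~Chudnovsky showed that $\Omega$ has
irrationality exponent two, that is, $\delta_n\to0$. We prove that
$\sum_{n\in I}\min(\delta_n,1)^2\le850\log|I|+C$ for every nonempty finite set $I$ of
indices, with $C$ effectively computable. Hence $|\Omega-p/q|<q^{-2-\varepsilon}$ has
$O(\varepsilon^{-2}\log(2/\varepsilon))$ reduced solutions, with an effective constant,
and $\log\log q_n=O(\sqrt{n\log n})$. The same holds for the real periods of elliptic
curves over $\Q$ with complex multiplication. The main tool is a zero estimate in which
the weights only have to interlace, so that consecutive convergents can be used together.
\end{abstract}

\tableofcontents

\section{The theorem and the plan of the proof}\label{sec:main}

We study rational approximations to the lemniscate period
\begin{equation}
 \Omega=2\int_0^1\frac{dt}{\sqrt{1-t^4}}.
\end{equation}
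For an irrational real number $\xi$ with convergents $p_n/q_n$, put
\begin{equation}
 \delta_n=\frac{\log q_{n+1}}{\log q_n}-1>0\qquad(n\ge2).
\end{equation}
The inequalities
\begin{equation}\label{eq:cf}
 \frac1{2q_nq_{n+1}}<\Bigl|\xi-\frac{p_n}{q_n}\Bigr|<\frac1{q_nq_{n+1}}
\end{equation}
show that the irrationality exponent is $\mu(\xi)=2+\limsup\delta_n$. Thus the theorem
$\mu(\Omega)=2$ of \cite{C} says that $\delta_n\to0$. We bound the $\delta_n$ in mean
square.

\begin{theorem}\label{thm:main}
Let $\xi=\Omega$. There is an effectively computable constant $C$ such that every
nonempty finite set $I$ of integers $n\ge2$ satisfies
\begin{equation}\label{eq:main}
 \sum_{n\in I}\min(\delta_n,1)^2\le850\log|I|+C.
\end{equation}
The same is true if $\xi$ is a positive real period of a rational invariant differential
on an elliptic curve over $\Q$ with complex multiplication. Then $C$ depends effectively
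on the curve, the differential and the period.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $\xi$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is an effectively computable $C'$ such that, for $0<\varepsilon\le1$, at most
$C'\varepsilon^{-2}\log(2/\varepsilon)$ reduced fractions satisfy
$|\xi-p/q|<q^{-2-\varepsilon}$.
\item The series $\sum_n\delta_n^s$ converges for every $s>2$.
\item For all large $n$ one has $\log\log q_n\le30\sqrt{n\log n}$.
\item Let $0<\kappa<1/2$. Suppose that infinitely many reduced fractions with $q\ge16$
satisfy $|\xi-p/q|<q^{-2-(\log\log q)^{-\kappa}}$. Then their denominators
$Q_1\le Q_2\le\cdots$ satisfy $\limsup\log Q_{j+1}/\log Q_j=\infty$.
\end{enumerate}
\end{corollary}

Each of (a) and (b) implies $\mu(\xi)=2$. The theorem bounds the number of exceptional
fractions effectively, but not their size: we do not obtain an effective form of
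$\mu(\Omega)=2$. Nor do we remove the logarithm from \eqref{eq:main}, and metric
heuristics suggest the smaller order $1/\varepsilon$ in (a).

\subsection{Earlier work}

The separated-weight method was introduced by OpenAI \cite{OAI} to prove $\mu(\pi)=2$.
It was carried over to $\Omega$ in \cite{C}, and to real CM periods in \cite{CC}.
According to \cite[Section~4]{Huang}, a later formal development of OpenAI \cite{OAI2}
gives exponent two for every irrational real number in the field generated by iterated
integrals on algebraic curves; we know it only through that account. All these
statements are qualitative, and we are aware of no earlier bound for the number of
exceptional approximations to $\Omega$.

For algebraic numbers such bounds go back to Davenport and Roth \cite{DR}; see also
\cite{BvdP}. The best bounds that we know of in that case have order
$\varepsilon^{-3}\log(1/\varepsilon)$ in (a), see \cite{Ev}, and $n^{2/3+o(1)}$ in (c),
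see \cite{AB}. Statement (d) is of the type introduced by Cugiani and Mahler.

From \cite{OAI,C} we take the use of one additive variable of weight $\log q$ for each
approximation $p/q$, the centers $\lambda p/q$ indexed by a lattice, and the truncation
of the logarithm that controls denominators. We do not use their interpolation theorems.
The Wronskian argument in Section~\ref{sec:leaf} follows Shidlovskii \cite{Sh}, and the
use of the box principle in Section~\ref{sec:aux} follows Waldschmidt \cite{W}.
Lemma~\ref{lem:model} rests on a classical identity of Gaussian quadrature.

\subsection{Why neighbouring convergents can be used}

A convergent gives a variable with two weights. The degree weight is $c=\log q_n$, and
the vanishing weight $b$ lies between $\log q_n$ and $\log q_{n+1}$. In the auxiliary
construction this variable gains a factor close to $(c+b)^2/(4cb)$, whose logarithm has
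order $\delta_n^2$. With $m$ convergents, all the losses together are only a power of
$m$. This is the origin of \eqref{eq:main}.

The difficulty is the zero estimate. The one in \cite{C} needs each weight to be far
larger than the preceding one, which discards most convergents. But the weights of any
set of convergents interlace: $c_1<b_1<c_2<b_2<\cdots$. We show that this is enough for
polynomials vanishing at many points near a line. The elliptic variable is handled by a
second block of approximations, at much larger heights and of ordinary quality. These
are so plentiful that they can be treated as generic parameters. We may therefore
specialize them to zero in the zero estimate, and the two blocks then decouple.

\subsection{Organization and notation}

Section~\ref{sec:period} lists the properties of the period that we need.
Section~\ref{sec:zero} proves the zero estimates, Section~\ref{sec:aux} constructs the
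auxiliary polynomial, and Section~\ref{sec:param} compares the two.

We write $\N=\{0,1,\ldots\}$ and $\one=(1,\ldots,1)$, and use multi-index notation.
Throughout, $M\ge M_0$ is an integer and
\begin{equation}
 \eta=M^{-2},\qquad\vartheta=1-M^{-1},\qquad b_0=M^5.
\end{equation}
The constant $M_0$ is chosen so large that finitely many inequalities below hold. These
involve only the data of Section~\ref{sec:period}, so $M_0$ is effectively computable.

\section{The period and its elliptic function}\label{sec:period}

\begin{lemma}\label{lem:data}
Let $\xi$ be as in Theorem~\ref{thm:main}. There are a ring $\OO=\Z[\sqrt{-\Delta}]$,
with $\Delta\ge1$, and an elliptic function $f$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every element of $\xi\OO$ is a period of $f$, and $f$ has a simple zero at $0$.
\item The local inverse $\ell$ of $f$, with $\ell(0)=0$, satisfies $\ell'(t)\in\Z[[t]]$.
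\end{enumerate}
\end{lemma}

\begin{proof}
The lemniscate sine $\operatorname{sl}$ inverts $\int_0^t(1-u^4)^{-1/2}du$ and has
periods $(1\pm i)\Omega$; see \cite{CH}. For $\xi=\Omega$ take $\OO=\Z[i]$ and
$f(z)=\frac12\operatorname{sl}(2z)$. Then $\ell'(t)=(1-16t^4)^{-1/2}$ has integer
coefficients.

In the general case choose an integral Weierstrass model. In the parameter $t_0=-x/y$
its standard differential is $\phi(t_0)\,dt_0$ with $\phi\in1+t_0\Z[[t_0]]$; see
\cite[IV.1]{Sil}. The given differential is $a/a'$ times this one, with nonzero integers
$a,a'$. Uniformize so that it becomes $dz$, and take $f=t_0/a'$. Then
$\ell'(t)=a\phi(a't)$. Complex multiplication makes the period lattice stable under some
$\sqrt{-\Delta}$, so it contains $\xi\OO$.
\end{proof}

We need one further fact:
\begin{equation}\label{eq:finite}
 \xi\text{ is irrational and }\mu(\xi)<\infty.
\end{equation}
This is contained in \cite[Theorem~1.1]{C} and \cite[Theorem~A]{CC}. No numerical value
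of $\mu(\xi)$ enters our constants.

Let $z_1,\ldots,z_{\deg f}$ be the poles of $f$ modulo $\xi\OO$, repeated according to
multiplicity. Put $g(z)=\prod_j\sigma(z-z_j)$, where $\sigma$ is the Weierstrass function
of $\xi\OO$. Then $g$ and $gf$ are entire, and $g(0)\ne0$. Fix $0<r_0<1$ so small that
$\ell$ is holomorphic near the disc $|t|\le r_0$, with $|\ell|\le1$ and $g\circ\ell\ne0$
on it. The quasi-periodicity of $\sigma$ gives a constant $C_1$ with
\begin{equation}\label{eq:g}
 \max\bigl(|g(z)|,|g(z)f(z)|\bigr)\le e^{C_1(1+|z|^2)},\qquad
 |g(\xi\lambda+\ell(t))|\ge e^{-C_1(1+|\lambda|^2)}
\end{equation}
for $z\in\C$, $\lambda\in\OO$ and $|t|\le r_0$. Finally, fix $\varrho>0$ such that every
complex number is within $\varrho$ of $\xi\OO$.

\section{Zero estimates for interlacing weights}\label{sec:zero}

Let $c=(c_1,\ldots,c_k)$ and $b=(b_1,\ldots,b_k)$ have positive entries. For a nonzero
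polynomial $F(t,X_1,\ldots,X_k)$, let $\deg_cF$ be the largest value of $c\cdot\alpha$
over its monomials $t^jX^\alpha$. For a power series in $t,Y_1,\ldots,Y_k$, let $\ord$
be the least value of the weight $b_0s+b\cdot\beta$ over its monomials $t^sY^\beta$.
The expansion of $F$ at a center $a\in\C^k$ is
\[
 F^{[a]}(t,Y)=F\bigl(t,\;a+\ell(t)\one+Y\bigr).
\]
We say that $(c,b)$ is \emph{interlacing} if
\begin{equation}\label{eq:interlace}
 c_i<b_i\quad(1\le i\le k),\qquad c_{i+1}\ge(1+M^{-1})\,b_i\quad(1\le i<k).
\end{equation}
Its \emph{ratio} is $\Pi=\prod_ib_i/c_i$.

\subsection{A Hermitian model}

\begin{lemma}\label{lem:model}
Let $(c,b)$ be interlacing with ratio $\Pi$. There are a Hermitian norm on $\C^k$ and two
orthonormal systems of linear coordinates $(\zeta_j)$ and $(\zeta_j')$ such that the
following hold, where $Q_c=\sum_jc_j|\zeta_j|^2$ and $Q_b=\sum_jb_j|\zeta'_j|^2$.
\begin{enumerate}[label=\textup{(\roman*)}]
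\item The coordinate $X_j$ is a linear combination of $\zeta_1,\ldots,\zeta_j$, and also
of $\zeta'_j,\ldots,\zeta'_k$.
\item Every $X\in\C^k$ can be written $X^0+z\one$ in such a way that, for all $z'\in\C$,
\[
 Q_c(X)=Q_c(X^0)+|z|^2Q_b(\one)/\Pi,\qquad
 Q_b(X-z'\one)=Q_c(X^0)+|z-z'|^2Q_b(\one).
\]
\item For every $X$ one has $Q_b(X)^{1/2}\le2M^2Q_b(\one)^{1/2}\sum_i|X_i|$.
\end{enumerate}
The positive number $Q_b(\one)$ can be prescribed.
\end{lemma}

\begin{proof}
Put $A(w)=\prod_l(1-w/c_l)$, $B(w)=\prod_l(1-w/b_l)$ and
\[
 e_i(w)=\Bigl(\frac1{c_i}-\frac1{b_i}\Bigr)
 \prod_{l<i}\Bigl(1-\frac w{c_l}\Bigr)\prod_{l>i}\Bigl(1-\frac w{b_l}\Bigr).
\]
We identify $X$ with the polynomial $p=\sum_iX_ie_i$, of degree less than $k$. By
telescoping, $\one$ corresponds to $E=\sum_ie_i=(B-A)/w$. We have
\begin{equation}\label{eq:tri}
 p(c_j)=\sum_{i\le j}X_ie_i(c_j),\qquad p(b_j)=\sum_{i\ge j}X_ie_i(b_j),
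\end{equation}
and the diagonal coefficients $e_j(c_j)$ and $e_j(b_j)$ are nonzero. In particular the
$e_i$ form a basis of the polynomials of degree less than $k$.

The polynomial $AB$ is positive at $0$ and has the simple zeros $c_1<b_1<\cdots<c_k<b_k$.
Hence
\[
 \mu_j=-1/(AB)'(c_j)\qquad\text{and}\qquad\mu_j'=1/(AB)'(b_j)
\]
are positive. Put $\zeta_j=\sqrt{\mu_j}\,p(c_j)$ and $\zeta_j'=\sqrt{\mu_j'}\,p(b_j)$.
Let $\bar p$ be $p$ with conjugated coefficients. The residues of $p\bar p/(AB)$ add up
to zero, so $\sum|\zeta_j|^2=\sum|\zeta'_j|^2$. This defines the norm. Inverting
\eqref{eq:tri} gives (i).

If $\deg p<k-1$, the residues of $wp\bar p/(AB)$ also add up to zero, so $Q_c(p)=Q_b(p)$.
Next, $E(c_j)=B(c_j)/c_j$ and $E(b_j)=-A(b_j)/b_j$. The sesquilinear forms attached to
$Q_c$ and $Q_b$ therefore satisfy
\[
 Q_c(p,E)=-\sum_j\frac{p(c_j)}{A'(c_j)}=-\frac{[w^{k-1}]p}{[w^k]A},\qquad
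 Q_b(p,E)=-\sum_j\frac{p(b_j)}{B'(b_j)}=-\frac{[w^{k-1}]p}{[w^k]B}.
\]
So the hyperplane $\deg p<k-1$ is the orthogonal complement of $E$ for both forms, and
$Q_b(E)/Q_c(E)=[w^k]A/[w^k]B=\Pi$. This proves (ii).

For $j>i$ we have $e_i(b_j)=0$. For $j\le i$,
\[
 \Bigl|\frac{e_i(b_j)}{E(b_j)}\Bigr|
 =\frac{b_j(1/c_i-1/b_i)}{|1-b_j/c_i|}\;\prod_{l>i}\frac{1-b_j/b_l}{1-b_j/c_l}.
\]
The first factor is $1$ if $j=i$, and at most $M$ if $j<i$, by \eqref{eq:interlace}.
The product is empty if $i=k$. Otherwise $b_l<c_{l+1}$ shows, by telescoping, that it is
at most $(1-b_j/c_{i+1})^{-1}\le M+1$. Thus $|e_i(b_j)|\le2M^2|E(b_j)|$ for all $i,j$,
and (iii) follows from the triangle inequality. Multiplying all the $\mu_j$ and $\mu_j'$
by one positive constant gives the last assertion.
\end{proof}

\begin{lemma}\label{lem:max}
In this model let $P\in\C[X]$ be nonzero, and let $|P(X)|^2e^{-\|X\|^2}$ attain its
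maximum at $X^*$. Then
\[
 Q_c(X^*)\le\deg_cP,\qquad\ord P(a+Y)\le Q_b(X^*-a)\quad\text{for every }a\in\C^k.
\]
\end{lemma}

\begin{proof}
Normalize the maximum to be $1$, and put $h=\deg_cP$. Since $c$ is increasing,
Lemma~\ref{lem:model}(i) shows that every monomial $\zeta^\alpha$ of $P$ in the
coordinates $\zeta$ has $c\cdot\alpha\le h$. Let $\zeta^*$ be the coordinates of $X^*$,
and let $\epsilon>0$. The entire function
\[
 w\longmapsto e^{-hw}P(e^{c_1w}\zeta_1^*,\ldots,e^{c_kw}\zeta_k^*)
\]
is bounded on $\operatorname{Re}w\ge-\epsilon$. By the Phragm\'en--Lindel\"of principle,
its modulus at $0$ is at most its supremum on $\operatorname{Re}w=-\epsilon$. Hence
\[
 \sum_j|\zeta_j^*|^2\le2h\epsilon+\sum_je^{-2c_j\epsilon}|\zeta_j^*|^2.
\]
Letting $\epsilon\to0$ gives $Q_c(X^*)\le h$.

Now put $h'=\ord P(a+Y)$ and
$\widetilde P(Y)=P(a+Y)e^{-\langle Y,a\rangle-\|a\|^2/2}$. This function is entire, and
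$|\widetilde P(Y)|^2e^{-\|Y\|^2}$ has maximum $1$ at $Y^*=X^*-a$. Since $b$ is
increasing, Lemma~\ref{lem:model}(i) shows that every monomial of $\widetilde P$ in the
coordinates $\zeta'$ has $b$-weight at least $h'$. Let $y$ be the $\zeta'$-coordinates of
$Y^*$. Then $e^{-h'w}\widetilde P(e^{b_1w}y_1,\ldots,e^{b_kw}y_k)$ is bounded on
$\operatorname{Re}w\le\epsilon$, and the same principle gives
\[
 \sum_j|y_j|^2\le-2h'\epsilon+\sum_je^{2b_j\epsilon}|y_j|^2.
\]
Letting $\epsilon\to0$ gives $h'\le Q_b(Y^*)$.
\end{proof}

\subsection{Many points near a line}

\begin{proposition}\label{prop:points}
Let $(c,b)$ be interlacing with ratio $\Pi$, let $H>0$, and put $R=M^2\Pi^{1/2}$. Suppose
that $x\in\C^k$ satisfies $R\sum_i|x_i-\xi|\le M^{-4}$. For every nonzero $P\in\C[X]$
with $\deg_cP\le H$ there is $\lambda\in\OO$ with $|\lambda|\le R$ and
\[
 \ord P(\lambda x+Y)\le\deg_cP+\eta H.
\]
\end{proposition}

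\begin{proof}
Use the model with $Q_b(\one)=\eta H/(2\varrho^2)$. Put $h=\deg_cP$, take $X^*$ from
Lemma~\ref{lem:max}, and write $X^*=X^0+z\one$ as in Lemma~\ref{lem:model}(ii). From
$Q_c(X^*)\le h\le H$ we obtain $Q_c(X^0)\le h$ and $|z|\le\varrho M\sqrt{2\Pi}$.

Choose $\lambda\in\OO$ with $|z-\lambda\xi|\le\varrho$. Since $M\ge M_0$, we have
$|\lambda|\le R$. Moreover
\[
 Q_b(X^*-\lambda\xi\one)\le h+\frac{\eta H}2,\qquad
 Q_b\bigl(\lambda(x-\xi\one)\bigr)^{1/2}\le2M^{-2}Q_b(\one)^{1/2}
 \le\frac{\eta\sqrt H}{10},
\]
by parts (ii) and (iii) of Lemma~\ref{lem:model}. The triangle inequality for $Q_b^{1/2}$
gives $Q_b(X^*-\lambda x)\le h+\eta H$. Apply Lemma~\ref{lem:max} with $a=\lambda x$.
\end{proof}

\subsection{One point, with the elliptic variable}\label{sec:leaf}

\begin{proposition}\label{prop:leaf}
Let $(c,b)$ be interlacing with ratio $\Pi$, and let $H>0$. Suppose that
\begin{equation}\label{eq:leafhyp}
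 H\ge2M^7\,\#\{\alpha\in\N^k:c\cdot\alpha\le H\},\qquad D\le\frac{2H}{M^{12}\Pi},
\end{equation}
where $D\in\N$. Then every nonzero $G\in\C[t,X]$ with $\deg_tG\le D$ and $\deg_cG\le H$
satisfies
\[
 \ord G^{[0]}\le\deg_cG+2\eta H.
\]
\end{proposition}

\begin{proof}
Put $h=\deg_cG$ and $T=\eta H/b_0=H/M^7$, and suppose that the assertion fails. Consider
the meromorphic function
\[
 \varphi(z)=G\bigl(f(z),z\one+Y\bigr),
\]
whose values are polynomials in $Y$ of $c$-degree at most $h$. Let $\mathcal W$ be the
span of its values and put $r=\dim\mathcal W$. By \eqref{eq:leafhyp}, $1\le r\le T/2$.
For $\lambda\in\OO$ let $S_\lambda$ be the substitution $Y\mapsto Y+\lambda\xi\one$.
Periodicity gives $\varphi(z+\lambda\xi)=S_\lambda\varphi(z)$. So $S_\lambda$ restricts
to a unipotent automorphism of $\mathcal W$.

Let $J$ be the linear map that retains the coefficients of the $Y^\beta$ with
$b\cdot\beta\le h+\eta H$, and let $r'$ be its rank on $\mathcal W$. By
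Proposition~\ref{prop:points} with $x=\xi\one$, the maps $JS_\lambda$ with
$|\lambda|\le M^2\Pi^{1/2}$ have no common nonzero kernel vector in $\mathcal W$. There
are at most $9M^4\Pi$ of them, and each has rank $r'$ on $\mathcal W$. Hence
\begin{equation}\label{eq:rank}
 r\le9M^4\Pi\,r'.
\end{equation}

Choose linear coordinates on $\mathcal W$ of which the first $r'$ are components of $J$.
The coordinates $\varphi_1,\ldots,\varphi_r$ of $\varphi$ are linearly independent
functions, so their Wronskian $\mathcal D$ is nonzero. It has periods $\xi\OO$, because
each $S_\lambda$ has determinant $1$ on $\mathcal W$. Also $g^{rD}\mathcal D$ is the
Wronskian of the entire functions $g^D\varphi_j$. Thus $\mathcal D$ has at most
$rD\deg f$ poles modulo $\xi\OO$.

Near $0$ we have $\varphi(\ell(t))=G^{[0]}$, and $\ord G^{[0]}>h+2\eta H$. So each of
$\varphi_1,\ldots,\varphi_{r'}$ vanishes at $0$ to order greater than $T$. Therefore
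$\mathcal D$ vanishes there to order at least $r'(T-r)\ge r'T/2$. An elliptic function
has as many zeros as poles, so \eqref{eq:rank} gives
\[
 \frac H{M^7}=T\le18M^4\Pi D\deg f\le\frac{36H\deg f}{M^8}.
\]
This is false for $M\ge M_0$.
\end{proof}

\subsection{Two blocks of variables}

We now split the additive variables into two blocks $X'$ and $X''$, with weights
$(c',b')$ and $(c'',b'')$. No relation between the weights of different blocks is
assumed.

\begin{theorem}\label{thm:zero}
Suppose that $(c',b')$, $R$ and $x'$ satisfy the hypotheses of
Proposition~\ref{prop:points}, and that $(c'',b'')$, $H$ and $D$ satisfy those of
Proposition~\ref{prop:leaf}. Let $F\in\C[t,X',X'']$ be nonzero, with $\deg_tF\le D$ and
$\deg_cF\le H$. Then there is $\lambda\in\OO$ with $|\lambda|\le R$ and
\[
 \ord F^{[(\lambda x',0)]}\le(1+3\eta)H.
\]
\end{theorem}

\begin{proof}
Write $F=\sum_\alpha G_\alpha(t,X'')X'^\alpha$, and let $\omega$ be the least of the
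numbers $\ord G_\alpha^{[0]}$. Choose a monomial $\mathfrak m=t^sY''^\beta$ of weight
$\omega$ that occurs in some $G_\alpha^{[0]}$, and put
\[
 P(X')=\sum_\alpha\bigl([\mathfrak m]G_\alpha^{[0]}\bigr)X'^\alpha\ne0.
\]
If $X'^\alpha$ occurs in $P$, then Proposition~\ref{prop:leaf} gives
$\omega=\ord G_\alpha^{[0]}\le H-c'\cdot\alpha+2\eta H$. Hence the $c'$-degree of $P$ is
at most $(1+2\eta)H-\omega$, and it is also at most $H$. By
Proposition~\ref{prop:points}, there is $\lambda\in\OO$ with $|\lambda|\le R$ and
\[
 \ord P(\lambda x'+Y')\le(1+3\eta)H-\omega.
\]
Now
\[
 F^{[(\lambda x',0)]}=\sum_\alpha G_\alpha^{[0]}(t,Y'')\,
 \bigl(\lambda x'+Y'+\ell(t)\one\bigr)^\alpha.
\]
Since $\ell(0)=0$ and $\omega$ is minimal, the coefficient of $\mathfrak m$ in this
series is $P(\lambda x'+Y')$. The assertion follows.
\end{proof}

\section{The auxiliary polynomial and its vanishing}\label{sec:aux}

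The weights in this section need not interlace.

\begin{proposition}\label{prop:aux}
Let $1\le k\le2M^2$ and $M^4\le c_i<b_i\le2c_i$ for $1\le i\le k$. Let $x_i$ be rational
numbers with denominators $d_i\le e^{c_i}$ such that
\begin{equation}\label{eq:approx}
 |\xi-x_i|\le\exp(-c_i-\vartheta b_i).
\end{equation}
Put $u_i=(c_i+\vartheta b_i)/(1+\vartheta)$, and let $\Pi$ be a real number with
\begin{equation}\label{eq:gain}
 1\le\Pi\le2^M,\qquad\prod_{i=1}^k\frac{u_i}{c_i}\ge M^{15}\Pi.
\end{equation}
Define
\begin{equation}\label{eq:HDR}
 H=2M^2\sum_{i=1}^kc_i,\qquad D=\Bigl\lfloor\frac H{M^{12}\Pi}\Bigr\rfloor,\qquad
 R=M^2\Pi^{1/2}.
\end{equation}
Then there is a nonzero $F\in\Z[t,X]$, with $\deg_tF\le D$ and $\deg_cF\le H$, such that
\[
 \ord F^{[\lambda x]}\ge(1+4\eta)H\qquad\text{for all }\lambda\in\OO
 \text{ with }|\lambda|\le R.
\]
\end{proposition}

The proof occupies the rest of this section. Put $R_0=\xi R+1$ and $R_1=eR_0$. Let $N$
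be the number of pairs $(j,\alpha)$ with $0\le j\le D$ and $c\cdot\alpha\le H$. For these
pairs $|\alpha|\le H/M^4$. We also have $N\le(H+1)^{k+1}$, $H\ge2kM^6$,
$DR^2\le H/M^8$ and $\log(1+R+R_1)\le M$. Consequently, for $M\ge M_0$,
\begin{equation}\label{eq:small}
 N,\qquad(1+R+R_1)^{|\alpha|},\qquad e^{C_1D(1+R^2+R_1^2)},\qquad r_0^{-2H/b_0}
 \qquad\text{are all at most }e^{\eta H}.
\end{equation}

\subsection{Small transverse coefficients}

We look for $F$ in the form
\[
 F=\sum_{j,\alpha}a_{j,\alpha}\,d^\alpha\,t^jX^\alpha,\qquad
 a_{j,\alpha}\in\Z,\quad|a_{j,\alpha}|\le e^{\eta H}.
\]
Define entire functions $F_\tau$ by
$g(z)^DF(f(z),z\one+Y)=\sum_\tau F_\tau(z)Y^\tau$. Explicitly,
\[
 F_\tau(z)=\sum_j\sum_{\alpha\ge\tau}a_{j,\alpha}\,d^\alpha\binom\alpha\tau
 z^{|\alpha-\tau|}\,g(z)^{D-j}\bigl(g(z)f(z)\bigr)^j.
\]
For $\beta\le\tau\le\alpha$ we have $d^\alpha\le d^\beta e^{H-c\cdot\beta}$. So
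\eqref{eq:g} and \eqref{eq:small} give
\begin{equation}\label{eq:Ftau}
 |F_\tau(z)|\le d^\beta\exp(H-c\cdot\beta+4\eta H)\qquad(\beta\le\tau,\ |z|\le R_1).
\end{equation}
Taking $\beta=0$ shows that $|F_\tau|\le e^{3H/2}$ on that disc. Let
\[
 \mathcal T=\{\tau\in\N^k:(c+\vartheta b)\cdot\tau\le(1+\vartheta+15\eta)H\}.
\]

\begin{lemma}\label{lem:box}
The $a_{j,\alpha}$ can be chosen, not all zero, so that $|F_\tau(z)|\le e^{-H}$ for
$\tau\in\mathcal T$ and $|z|\le R_0$.
\end{lemma}

\begin{proof}
For positive weights $w_i$, comparison with unit cubes gives
\[
 \frac{L^k}{k!\prod w_i}\le\#\{\alpha\in\N^k:w\cdot\alpha\le L\}
 \le\frac{(L+\sum w_i)^k}{k!\prod w_i}.
\]
Every $\tau\in\mathcal T$ has $u\cdot\tau\le(1+15\eta)H$. Since $\sum u_i\le\eta H$ and
$k\eta\le2$, it follows from \eqref{eq:gain} and \eqref{eq:HDR} that
\begin{equation}\label{eq:count}
 \frac{|\mathcal T|}N\le\frac{(1+16\eta)^k}{D+1}\prod_i\frac{c_i}{u_i}
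 \le\frac{e^{32}}{M^3H}\le\frac\eta{20H}.
\end{equation}

There are more than $e^{\eta HN}$ integer vectors $(a_{j,\alpha})$ with entries in
$[0,e^{\eta H}]$. To each attach the numbers $R_1^l[z^l]F_\tau$, for $\tau\in\mathcal T$
and $0\le l<\lceil3H\rceil$. By Cauchy's inequality they have modulus at most $e^{3H/2}$.
Cut the range of each real and imaginary part into at most $5e^{3H}$ intervals of length
at most $e^{-3H/2}/2$. This gives at most $\exp(20H^2|\mathcal T|)$ boxes. By
\eqref{eq:count}, two vectors fall in the same box. For their difference, the attached
numbers have modulus at most $e^{-3H/2}$. Hence, for $|z|\le R_0=R_1/e$,
\[
 |F_\tau(z)|\le\sum_{l<\lceil3H\rceil}e^{-3H/2-l}+\sum_{l\ge\lceil3H\rceil}e^{3H/2-l}
 \le4e^{-3H/2}\le e^{-H}.\qedhere
\]
\end{proof}

Fix such an $F$, and suppose that $\ord F^{[\lambda x]}<(1+4\eta)H$ for some
$\lambda\in\OO$ with $|\lambda|\le R$. Let $\gamma\,t^sY^\beta$, with $\gamma\ne0$, be a
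term of least weight in $F^{[\lambda x]}$. In particular
\begin{equation}\label{eq:row}
 b\cdot\beta<(1+4\eta)H,\qquad s\le2H/b_0.
\end{equation}
We bound $|\gamma|$ from both sides.

\subsection{The arithmetic lower bound}

Put $U_i=\lfloor b_i/b_0\rfloor$, and let $\ell_i$ be the part of $\ell$ of degree at
most $U_i$. Every term of $\ell-\ell_i$ has weight greater than $b_i$. The substitution
$Y_i\mapsto Y_i-(\ell-\ell_i)(t)$ therefore leaves the terms of least weight unchanged.
Thus $\gamma$ is also the coefficient of $t^sY^\beta$ in
$F\bigl(t,(\lambda x_i+\ell_i(t)+Y_i)_i\bigr)$:
\[
 \gamma=d^\beta\,[t^s]\sum_j\sum_{\alpha\ge\beta}a_{j,\alpha}\binom\alpha\beta t^j
 \prod_i\bigl(\lambda d_ix_i+d_i\ell_i(t)\bigr)^{\alpha_i-\beta_i}.
\]
Let $L_i=\lcm(1,\ldots,U_i)$, with $L_i=1$ if $U_i=0$. By Lemma~\ref{lem:data}(ii),
$L_i\ell_i\in\Z[t]$. Since $\alpha_i\le H/c_i$, the integer
$\mathcal L=\prod_iL_i^{\lfloor H/c_i\rfloor}$ satisfies
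$\mathcal L\gamma/d^\beta\in\OO$. Chebyshev's bound $\log L_i\le2U_i$ gives
$\log\mathcal L\le4kH/b_0\le\eta H$. Nonzero elements of $\OO$ have modulus at least
$1$, so
\begin{equation}\label{eq:lower}
 |\gamma|\ge d^\beta e^{-\eta H}.
\end{equation}

\subsection{The analytic upper bound}

For $|t|\le r_0$ put $z=\xi\lambda+\ell(t)$. Then $|z|\le R_0$, $f(z)=t$, and
$\lambda x+\ell(t)\one=z\one+\lambda(x-\xi\one)$. Hence
\[
 [Y^\beta]F^{[\lambda x]}=g(z)^{-D}\sum_{\tau\ge\beta}\binom\tau\beta
 \lambda^{|\tau-\beta|}(x-\xi\one)^{\tau-\beta}F_\tau(z).
\]
Only indices with $c\cdot\tau\le H$ contribute, and there are at most $N$ of them. Apply
Cauchy's inequality on $|t|=r_0$, and use \eqref{eq:g}, \eqref{eq:approx},
\eqref{eq:small} and \eqref{eq:row}. This gives
\[
 |\gamma|\le e^{4\eta H}\max_{\tau\ge\beta}\ \max_{|z|\le R_0}\
 e^{-(c+\vartheta b)\cdot(\tau-\beta)}|F_\tau(z)|.
\]
For $\tau\in\mathcal T$, the expression under the maxima is at most $e^{-H}$, by
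Lemma~\ref{lem:box}. For $\tau\notin\mathcal T$, \eqref{eq:Ftau} and \eqref{eq:row} bound
it by
\[
 d^\beta\exp\bigl(\vartheta(b\cdot\beta-H)-11\eta H\bigr)\le d^\beta e^{-7\eta H}.
\]
Therefore $|\gamma|\le d^\beta e^{-3\eta H}$. This contradicts \eqref{eq:lower} and proves
Proposition~\ref{prop:aux}.\qed

\section{Choice of parameters and the mean-square bound}\label{sec:param}

\subsection{The inequality for interlacing approximations}

\begin{proposition}\label{prop:key}
Let $1\le m\le M/3$. Let $(c_i,b_i)_{1\le i\le m}$ be interlacing, with $c_1\ge M^4$ and
$b_i=(1+\rho_i)c_i$, where $\rho_i\le1/2$. Suppose that there are rational numbers $x_i$,
with denominators at most $e^{c_i}$, such that $|\xi-x_i|\le e^{-c_i-b_i}$. Then
\[
 \sum_{i=1}^m\rho_i^2\le210\log M+14.
\]
\end{proposition}

\begin{proof}
The given data form the first block. Let $\Pi\le(3/2)^m$ be its ratio, and put
$x'=(x_1,\ldots,x_m)$.

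\smallskip\noindent\emph{The second block.}
Let $m''$ be the least integer with $\Pi'':=(1+1/(2M))^{m''}\ge\Pi$, and put $k=m+m''$.
Since $(1+1/(2M))^{2M}\ge2$, we have
\[
 1\le m''\le M^2,\qquad k\le2M^2,\qquad\Pi\le\Pi''\le2\Pi.
\]
By \eqref{eq:finite} there is $\nu$ with $\log q_{n+1}\le\nu\log q_n$ for all $n\ge2$.
Take a large index $n_{m+1}$ and put $W=\log q_{n_{m+1}}$. For $m<i<k$, let $n_{i+1}$ be
the least index with $\log q_{n_{i+1}}\ge2\log q_{n_i}$. For $m<i\le k$ put
\[
 c_i=\Bigl(1+\frac1{4M}\Bigr)\log q_{n_i},\qquad\rho_i=\frac1{2M},\qquad
 b_i=(1+\rho_i)c_i.
\]
These weights are interlacing with ratio $\Pi''$, and they lie between $W$ and
$2(2\nu)^{m''}W$. We shall let $W\to\infty$, keeping $M$ and the first block fixed.

For $m<i\le k$ and $n=n_i$, let $\mathcal S_i$ be the set of fractions
\[
 \frac{lp_n+p_{n-1}}{lq_n+q_{n-1}},\qquad l\in\Z,\quad1\le l\le q_n^{1/(8M)}.
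\]
Their distances from $p_n/q_n$ are $1/(q_n(lq_n+q_{n-1}))$. So they are distinct, and
they lie within $2q_n^{-2}$ of $\xi$. Their denominators are at most
$2q_n^{1+1/(8M)}$. Also
\[
 c_i+\vartheta b_i\le\Bigl(2-\frac1{2M}\Bigr)c_i=\Bigl(2-\frac1{8M^2}\Bigr)\log q_n.
\]
Hence, for large $W$, every element of $\mathcal S_i$ has denominator at most $e^{c_i}$
and satisfies \eqref{eq:approx}. Moreover $|\mathcal S_i|\ge e^{W/(8M)}-1$.

\smallskip\noindent\emph{A choice with no vanishing polynomial.}
Define $H,D,R$ by \eqref{eq:HDR}, using all $k$ weights and the ratio $\Pi$ of the first
block. Then $W\le H=O(W)$. So the number of monomials in the second block of $c$-degree
at most $H$ stays bounded as $W\to\infty$. Thus \eqref{eq:leafhyp} holds for that block
when $W$ is large. For the first block,
$R\sum_{i\le m}|x_i-\xi|\le RMe^{-M^4}\le M^{-4}$. Hence Theorem~\ref{thm:zero} applies.

For $x''\in\C^{m''}$ let $\mathcal E(x'')$ be the following linear map. Its source
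consists of the polynomials $F$ with $\deg_tF\le D$ and $\deg_cF\le H$. It sends $F$ to
the coefficients of weight less than $(1+4\eta)H$ in the series
$F^{[\lambda(x',x'')]}$, for $\lambda\in\OO$ with $|\lambda|\le R$. In the monomial bases
its entries are polynomials in $x''$ of degree at most $H$.

By Theorem~\ref{thm:zero}, $\mathcal E(0)$ is injective. So some maximal minor of
$\mathcal E(x'')$ is a nonzero polynomial in $x''$, of degree at most $(H+1)^{k+2}$. This
bound is polynomial in $W$, whereas each $|\mathcal S_i|$ is exponentially large. For
large $W$ the minor therefore does not vanish on all of $\prod_i\mathcal S_i$. Fix such a
$W$, and fix $x''\in\prod_i\mathcal S_i$ for which $\mathcal E(x'')$ is injective.

\smallskip\noindent\emph{The comparison.}
For $x=(x',x'')$ the conclusion of Proposition~\ref{prop:aux} is now false. All its
hypotheses hold, except possibly the second inequality in \eqref{eq:gain}. That
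inequality must therefore fail, and so
\begin{equation}\label{eq:Gamma}
 \prod_{i=1}^k\frac{u_i^2}{c_ib_i}
 =\frac1{\Pi\,\Pi''}\Bigl(\prod_{i=1}^k\frac{u_i}{c_i}\Bigr)^2<M^{30}.
\end{equation}
On the other hand, $\vartheta/(1+\vartheta)\ge1/2-1/(2M)$, so
$u_i/c_i\ge(1+\rho_i/2)(1-\rho_i/(2M))$. As $\rho_i\le1/2$, we obtain
\[
 \log\frac{u_i^2}{c_ib_i}
 \ge\log\Bigl(1+\frac{\rho_i^2}{4(1+\rho_i)}\Bigr)-\frac{2\rho_i}M
 \ge\frac{\rho_i^2}7-\frac{2\rho_i}M.
\]
Finally $\sum_{i\le k}\rho_i\le m/2+m''/(2M)\le M$. Thus \eqref{eq:Gamma} gives
$\frac17\sum_{i\le m}\rho_i^2-2\le30\log M$, as required. Neither $\nu$ nor $W$ appears
in this bound.
\end{proof}

\subsection{Passage to the convergents}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\delta_n^*=\min(\delta_n,1)$ and $M=\max(M_0,3|I|)$. The indices in $I$ with
$\delta_n^*<3/M$ contribute at most $1$ to the sum in \eqref{eq:main}.

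For the indices with $\log q_n<M^4$, use $(\delta_n^*)^2\le2\log(1+\delta_n^*)$. Over all
such $n\ge2$, the product of the $1+\delta_n^*$ is at most $2M^4/\log2\le3M^4$, by
telescoping. So these indices contribute at most $2\log(3M^4)$.

Let $n_1<\cdots<n_m$ be the remaining indices in $I$, if there are any, and put
\[
 x_i=\frac{p_{n_i}}{q_{n_i}},\qquad c_i=\log q_{n_i},\qquad
 \rho_i=\frac{\delta_{n_i}^*}2,\qquad b_i=(1+\rho_i)c_i.
\]
Then $|\xi-x_i|\le e^{-c_i-b_i}$ by \eqref{eq:cf}. The weights are interlacing, because
\[
 \frac{c_{i+1}}{b_i}\ge\frac{1+\delta_{n_i}^*}{1+\delta_{n_i}^*/2}
 \ge1+\frac{\delta_{n_i}^*}3\ge1+\frac1M.
\]
By Proposition~\ref{prop:key}, these indices contribute at most $840\log M+56$.
Altogether the sum is at most $848\log M+60$. Since $M\le M_0|I|$, this proves
\eqref{eq:main} with $C=850\log M_0+60$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
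(a) The solutions with $Q\le q<2Q$ lie in an interval of length $2Q^{-2}$ and are more
than $(2Q)^{-2}$ apart. So there are at most nine of them, and only $O(1/\varepsilon)$
solutions have $q<4^{1/\varepsilon}$. By Legendre's criterion every other solution is a
convergent $p_n/q_n$. For it, \eqref{eq:cf} gives
$q_{n+1}>q_n^{1+\varepsilon}/2\ge q_n^{1+\varepsilon/2}$. If $j\ge1$ of these convergents
have $n\ge2$, then \eqref{eq:main} gives $j\varepsilon^2/4\le850\log j+C$. Hence
$j=O(\varepsilon^{-2}\log(2/\varepsilon))$, with an effective constant.

(b) By \eqref{eq:main}, only finitely many $\delta_n^*$ exceed any given positive number,
and the $j$th largest is at most $((850\log j+C)/j)^{1/2}$. In particular
$\delta_n=\delta_n^*$ for all large $n$, and the series converges for $s>2$.

(c) By the last remark and the Cauchy--Schwarz inequality,
\[
 \log\log q_n=\log\log q_2+\sum_{l=2}^{n-1}\log(1+\delta_l)
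 \le\sqrt{n(850\log n+C)}+O(1).
\]
This suffices, since $\sqrt{850}<30$.

(d) The first $j$ fractions are counted in (a) with $\varepsilon=(\log\log Q_j)^{-\kappa}$.
Hence
\[
 j=O\bigl((\log\log Q_j)^{2\kappa}\log(2\log\log Q_j)\bigr).
\]
If the ratios $\log Q_{j+1}/\log Q_j$ were bounded, then $\log\log Q_j=O(j)$. This is
impossible, because $2\kappa<1$.
\end{proof}

\end{document}
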